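\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tail}{\mathrm{tail}}
\DeclareMathOperator{\south}{south}
\DeclareMathOperator{\west}{west}
\DeclareMathOperator{\north}{north}
\DeclareMathOperator{\east}{east}

\title{A short proof of the self-simulability criterion\\ for graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Self-simulable groups are those whose computable actions can all be enforced by
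finitely many local rules. Blot and Salo showed that, outside one degenerate
case, a graph product of infinite finitely generated groups is strongly
self-simulable exactly when no clique of amenable groups disconnects its graph.
We give a short, self-contained proof. One implication uses a subshift with six
rules, which has one tape per vertex and one tiling per edge. The other is a
direct gluing and counting argument.
\end{abstract}

\section{Introduction}

Fix a group $\Gamma$ and a finite alphabet $A$. The group acts on $A^\Gamma$ by
the shift $(gz)(h)=z(g^{-1}h)$, and a \emph{subshift of finite type} (SFT) is a
subset of $A^\Gamma$ defined by forbidding finitely many patterns at all
positions. An \emph{SFT cover} of a $\Gamma$-action is a continuous equivariant
surjection onto it from an SFT.

Simulation theorems provide such covers for actions that are only assumed to be
computable. The model is Hochman's theorem \cite{Ho09}: an effective
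$\Z^d$-action has an SFT cover once it is regarded as a $\Z^{d+2}$-action in
which two generators do nothing. Barbieri, Sablik and Salo \cite{BaSaSa} found
that some groups need no enlargement, for instance products of two finitely
generated non-amenable groups, and called them \emph{self-simulable}. The variant
called \emph{strong self-simulability} \cite{BaBlSaSa25} is suited to groups with
an arbitrary word problem. The two notions agree for recursively presented
groups.

\subsection{The criterion for graph products}

Let $G$ be a finite graph with a group at each vertex. An \emph{amenable clique}
is a possibly empty clique all of whose groups are amenable. It is
\emph{disconnecting} if deleting it leaves a graph that is empty or
disconnected. Our purpose is to reprove the main theorem of \cite{BlSa26}.

\begin{theorem}[Blot and Salo]
\label{th:Main}
Let $G=(V,E,(\Gamma_v)_{v\in V})$ be a finite graph whose vertex groups are
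infinite and finitely generated. Suppose that $G$ is not a clique with exactly
one non-amenable vertex. Then the graph product $\Gamma(G)$ is strongly
self-simulable if and only if $G$ has no disconnecting amenable clique.
\end{theorem}

In particular, a right-angled Artin group (RAAG) is self-simulable exactly when
its graph has no disconnecting clique. We prove the ``if'' part in
Section~\ref{sec:Cover}. The ``only if'' part is the following statement, proved
in Section~\ref{sec:Obstruction}.

\begin{proposition}
\label{prop:Obstruction}
If $G$ is as above and has a disconnecting amenable clique, then some relatively
effective action of $\Gamma(G)$ has no SFT cover.
\end{proposition}

The only results we quote are the normal form theorem for graph products and
textbook facts on amenability. They are stated in Section~\ref{sec:Definitions}.

\subsection{Comparison with earlier work}

To our knowledge the proof in \cite{BlSa26} is the only earlier one, and we keep
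its plan. Each group element stores a point of the action on rays, in directions
selected by the normal form. Quarter planes carry computations and copy words
along their diagonals, and neighboring elements compare parallel rays. This plan
extends the proof for direct products in \cite{BaSaSa}, from which we also take
set representations and the use of paradoxical decompositions to produce disjoint
rays. Drawing grids in a group by means of bounded pointers goes back to
\cite{Je15,Ba19}.

In \cite{BlSa26} the plan is carried out by three nested subshifts with nineteen
rules in all, and with a memory layer for every pair consisting of an edge and a
set of vertices. Three observations remove most of this.
\begin{itemize}
\item \emph{Rays can be allotted one direction at a time.} If the rays in each
single direction are disjoint, then so are the quarter planes over each edge.
There is no need to keep whole ``bushes'' apart, so the layers indexed by sets of
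vertices disappear. In an amenable vertex group, one geodesic ray replaces
Seward's translation-like action \cite{Se14}.
\item \emph{The first step of a ray can have its own pointer.} Amenable and
non-amenable vertices then obey the same rules. The same pointer leads from a ray
to the side of a quarter plane, so we need no path colors and no markers for
planes or their sides.
\item \emph{Computation and synchronization are one tiling problem.} A single
tile set checks that two boundary words are equal and legal. We put it on every
quarter plane, so no plane has to be selected and no seed has to be placed.
\end{itemize}

For Proposition~\ref{prop:Obstruction}, Blot and Salo appeal to the theory of
extraterrestrial groups \cite{BaBlSaSa25}. We use instead a variant of the mirror
shift and entropy arguments of \cite{AuBaSa17,BaSaSa}. It is short because we
take Cantor space as the alphabet. It does not yield the expansive examples or
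the quasi-isometry invariant of \cite{BaBlSaSa25}, which the theorem does not
require.

\section{Definitions and conventions}
\label{sec:Definitions}

\subsection{Strong self-simulability}

Write $K=\{0,1\}^\N$. For a finite set $\Omega$, a set $Y\subset\Omega^\N$ is
\emph{effectively closed} if some Turing machine, started with $y$ on its tape,
halts exactly when $y\notin Y$. An \emph{effective} action is an action by
computable maps on an effectively closed subset of $K$.

\begin{definition}[\cite{BaBlSaSa25}]
\label{def:Strong}
Let $F$ be the free group on a finite generating set of $\Gamma$, and
$\psi\colon F\to\Gamma$ the natural map. A $\Gamma$-action is \emph{relatively
effective} if, for some effective action $F\curvearrowright Z$, it is
topologically conjugate to the action on
\[ Z'=\{z\in Z \mid wz=z \text{ for all } w\in\ker\psi\}. \]
The group is \emph{strongly self-simulable} if each such action has an SFT cover.
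\end{definition}

Our arguments work for any choice of the generating set.

\subsection{Graph products}

Graphs are simple, and $u\sim v$ means that $u$ and $v$ are adjacent. The
\emph{graph product} $\Gamma=\Gamma(G)$ is the quotient of the free product of
the $\Gamma_v$ in which $\Gamma_u$ and $\Gamma_v$ commute whenever $u\sim v$.

A \emph{$v$-syllable} is a nontrivial element of $\Gamma_v$. A word of syllables
is \emph{reduced} if, for every $v$, any two $v$-syllables are separated by a
syllable whose vertex is not adjacent to $v$. A \emph{swap} exchanges two
consecutive syllables whose vertices are adjacent. Swaps keep a word reduced.
Green's normal form theorem \cite[Theorem~3.9]{Gr90} (see also \cite{HeMe95})
says that every element of $\Gamma$ is represented by a reduced word, and that
this word is unique up to swaps.

Let $T_v$ be the set of elements having no reduced word that ends in a
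$v$-syllable, and let $\tail(g)=\{v \mid g\notin T_v\}$. The following
consequences of Green's theorem are standard.

\begin{lemma}
\label{lem:NormalForm}
\begin{enumerate}
\item[(i)] Each $g\in\Gamma$ is uniquely a product $kr$ with $k\in T_v$ and
$r\in\Gamma_v$. A reduced word for $k$, followed by $r$ if $r\neq1$, is a reduced
word for $g$.
\item[(ii)] If $u\sim v$, then $T_v\Gamma_u=T_v$.
\item[(iii)] The set $\tail(g)$ is a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a $v$-syllable of a reduced word \emph{final} if the vertices of all later
syllables are adjacent to $v$. A word has at most one final $v$-syllable, swaps
change neither its existence nor its value, and it can be swapped to the end. So
$g\in T_v$ exactly when its reduced words have no final $v$-syllable. These are
also exactly the reduced words that stay reduced when a $v$-syllable is appended.
This gives (i), where $r$ is the final $v$-syllable of $g$, or $1$ if there is
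none.

By (i), the elements of a coset $g\Gamma_u$ have reduced words that differ only
in the presence or value of a last $u$-syllable. If $u\sim v$, this has no effect
on whether a $v$-syllable is final, which gives (ii). Two final syllables of one
word have adjacent vertices, since one comes after the other. This gives (iii).
\end{proof}

\subsection{Amenability and conventions}

We use the following facts; see \cite[Chapter~4]{CeCo10}, in particular
Theorem~4.9.2. Finite direct products of amenable groups are amenable. If $H$ is
amenable, $D\subset H$ is finite and $\varepsilon>0$, then
$|LD|\le(1+\varepsilon)|L|$ for some nonempty finite $L\subset H$. If $H$ is not
amenable, there are injections $\alpha,\beta\colon H\to H$ with disjoint images
such that $h^{-1}\alpha(h)$ and $h^{-1}\beta(h)$ take finitely many values. (They
are the two inverse branches of a two-to-one surjection of bounded displacement.)

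Throughout, $0\in\N$ and connected graphs are nonempty. Sets of vertices are
identified with induced subgraphs.

\section{Self-simulable graph products}
\label{sec:Cover}

In this section $G$ is as in Theorem~\ref{th:Main} and has no disconnecting
amenable clique. The hypothesis is used only through the next lemma, which
corresponds to \cite[Lemma~3.1]{BlSa26}.

\begin{lemma}
\label{lem:Graph}
The complement of an amenable clique is connected and contains a neighbor of
every vertex of $G$.
\end{lemma}

\begin{proof}
It is connected by assumption. If it contains no neighbor of $v$, then the
neighbors of $v$ form an amenable clique $L$, and $v$ is isolated in the
connected graph $V\setminus L$. So $V=L\cup\{v\}$ is a clique. If $\Gamma_v$ is
amenable, $V$ is a disconnecting amenable clique. Otherwise we are in the
excluded case.
\end{proof}

\subsection{The idea for RAAGs}

Suppose that each $\Gamma_v$ is an infinite cyclic group $\langle v\rangle$. To
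encode a point $x$ of an action, we want each $g$ to hold an infinite word $y(g)$
listing $g^{-1}x$ and its images under the generators. Every coset of
$\langle v\rangle$ contains one element $g$ of $T_v$, which may write $y(g)$
along $g,gv,gv^2,\dots$ on a tape reserved for the direction $v$. The directions
available to $g$ form the complement of a clique. Two adjacent ones span a
quarter plane, where a tiling checks that both rays carry the same legal word. By
Lemma~\ref{lem:Graph}, all rays of $g$ then agree. Moreover, for each generator
$s$, one of them runs parallel to a ray of $gs$, so $y(g)$ and $y(gs)$ can be
compared letter by letter.

For general vertex groups, the only change is that the SFT must draw the rays.

\subsection{Frames}

Put $Q_v=\{1\}$ if $\Gamma_v$ is amenable, and $Q_v=\Gamma_v$ otherwise. There
are a finite symmetric generating set $S_v\ni1$ of $\Gamma_v$ and an
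\emph{injection} $\pi_v\colon Q_v\times\N\to\Gamma_v$ such that
\[ \pi_v(r,0)\in rS_v \qquad\text{and}\qquad \pi_v(r,n+1)\in\pi_v(r,n)S_v. \]
Indeed, in the amenable case take a geodesic ray from $1$, which exists because
$\Gamma_v$ is infinite. In the other case take $\pi_v(r,n)=\beta^n(\alpha(r))$
and $S_v$ large enough. This map is injective because $\alpha$ and $\beta$ are
injections with disjoint images. Fix these choices and let $S=\bigcup_v S_v$.

\begin{definition}
A \emph{frame} is a family of partial maps $e_v,f_v\colon\Gamma\to\Gamma$ for
$v\in V$, with respective domains $R_v$ and $P_v$, such that the following hold
for all $g\in\Gamma$.
\begin{enumerate}
\item[(F1)] When defined, $e_v(g)$ and $f_v(g)$ lie in $gS_v\cap P_v$.
\item[(F2)] If $u\sim v$ and $s\in S_u$, then $e_v(gs)=e_v(g)s$ and
$f_v(gs)=f_v(g)s$, each side being defined exactly when the other is.
\item[(F3)] The set $B(g)=\{v \mid g\in R_v\}$ is connected and contains a
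neighbor of every vertex of $G$.
\end{enumerate}
The \emph{$v$-ray} of $g\in R_v$ is the sequence $p_v(g,n)=f_v^n(e_v(g))$,
$n\in\N$. The frame is \emph{free} if every $p_v\colon R_v\times\N\to P_v$ is a
bijection.
\end{definition}

Thus $e_v$ enters a ray and $f_v$ follows it. The ray stays in $g\Gamma_v$. If
$u\sim v$, then (F2) extends to all $s\in\Gamma_u$. So $R_v$ and $P_v$ are unions
of left cosets of $\Gamma_u$, and
\begin{equation}
\label{eq:Parallel}
p_v(gs,n)=p_v(g,n)s \qquad (g\in R_v,\ s\in\Gamma_u).
\end{equation}

\begin{claim}
\label{cl:Free}
There is a free frame.
\end{claim}

\begin{proof}
Let $R_v=T_vQ_v$, and set $p_v(kr,n)=k\pi_v(r,n)$ for $k\in T_v$ and $r\in Q_v$.
By Lemma~\ref{lem:NormalForm}(i), this map is well defined and injective. Let
$P_v$ be its image, and define $e_v(g)=p_v(g,0)$ and $f_v(p_v(g,n))=p_v(g,n+1)$.
Then (F1) holds.

If $u\sim v$ and $s\in\Gamma_u$, then $krs=(ks)r$, and $ks\in T_v$ by
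Lemma~\ref{lem:NormalForm}(ii). Hence $R_vs=R_v$ and \eqref{eq:Parallel} holds,
which gives (F2). Finally, $V\setminus B(g)$ is the set of amenable vertices in
$\tail(g)$, so (F3) follows from Lemmas~\ref{lem:NormalForm}(iii)
and~\ref{lem:Graph}.
\end{proof}

Now take any frame, an edge $u\sim v$, and $g\in R_u\cap R_v$. Write
$p_u(g,m)=ga_m$ and $p_v(g,n)=gb_n$, with $a_m\in\Gamma_u$ and $b_n\in\Gamma_v$.
The \emph{quadrant} of $g$ over this edge is
\[ q(g,m,n)=ga_mb_n=gb_na_m\in P_u\cap P_v \qquad (m,n\in\N). \]
Applying (F2) to these two expressions gives (see Figure~\ref{fig:Quadrant})
\begin{equation}
\label{eq:Quadrant}
\begin{aligned}
f_u(q(g,m,n))&=q(g,m+1,n), &\qquad e_v(p_u(g,m))&=q(g,m,0),\\
f_v(q(g,m,n))&=q(g,m,n+1), & e_u(p_v(g,n))&=q(g,0,n).
\end{aligned}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,>=stealth,arr/.style={->,shorten >=3pt,shorten <=3pt}]
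\fill[black!10] (0.65,0.65) rectangle (5,4);
\foreach \i in {0,...,4} {
  \foreach \j in {0,...,3} { \fill (\i,\j) circle (1.6pt); }
}
\foreach \j in {0,...,3} {
  \draw[arr,dashed] (0,\j) -- (1,\j);
  \foreach \i in {1,...,4} { \draw[arr] (\i,\j) -- (\i+1,\j); }
}
\foreach \i in {0,...,4} {
  \draw[arr,dashed] (\i,0) -- (\i,1);
  \foreach \j in {1,...,3} { \draw[arr] (\i,\j) -- (\i,\j+1); }
}
\node[below left] at (0,0) {$g$};
\node[below] at (3,-0.1) {$u$-ray};
\node[left] at (-0.1,2.5) {$v$-ray};
\end{tikzpicture}
\caption{Two rays of $g$ and their quadrant (shaded). Dashed arrows are $e_u$ and
$e_v$, and solid arrows are $f_u$ and $f_v$. The points need not be distinct.}
\label{fig:Quadrant}
\end{figure}

\begin{claim}
\label{cl:Disjoint}
In a free frame, for $u\sim v$ and $R=R_u\cap R_v$, the following maps are
bijections:
\[ p_u\colon R\times\N\to P_u\cap R_v,\qquad
   p_v\colon R\times\N\to R_u\cap P_v,\qquad
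   q\colon R\times\N^2\to P_u\cap P_v. \]
\end{claim}

\begin{proof}
A $u$-ray stays in its coset of $\Gamma_u$. So if $D$ is a union of such cosets,
$p_u$ restricts to a bijection $(R_u\cap D)\times\N\to P_u\cap D$. Taking $D=R_v$
gives the first map, and the second is symmetric. For the third, take $D=P_v$ and
note that $q(g,m,n)=p_u(p_v(g,n),m)$ by \eqref{eq:Parallel}.
\end{proof}

\subsection{Set representations and tiles}

Let $\Omega=\{0,1\}^S$ and identify $K^S$ with $\Omega^\N$. We write $y[s]$ for
the $s$-component of a letter or of a word $y$. The next lemma is the set
representation of \cite{BaSaSa}, in a relative form like that of \cite{BlSa26}.

\begin{lemma}
\label{lem:SetRep}
Every relatively effective action is conjugate to the shift action on
\[ X_Y=\{x\in K^\Gamma \mid (x(gs))_{s\in S}\in Y \text{ for all } g\in\Gamma\} \]
for some effectively closed set $Y\subset\Omega^\N$.
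\end{lemma}

\begin{proof}
Take $F,\psi,Z,Z'$ as in Definition~\ref{def:Strong}. Lift each $s\in S$ to
$\hat s\in F$, with $\hat1=1$. For each basis element $\gamma$ of $F$, choose a
product $w_\gamma$ of these lifts with $\psi(w_\gamma)=\psi(\gamma)$. The set
\[ Y=\{(\hat s^{-1}z)_{s\in S} \mid z\in Z \text{ and }
   w_\gamma^{-1}z=\gamma^{-1}z \text{ for all } \gamma\} \]
is effectively closed. If $x\in X_Y$, then $x(gs)=\hat s^{-1}x(g)$ for all $g$
and $s$. Hence $x(g\psi(\gamma))=\gamma^{-1}x(g)$, and so
$x(\psi(w))=w^{-1}x(1)$ for all $w\in F$. Thus $x(1)\in Z'$ and
$x(g)=g^{-1}x(1)$. Conversely, for $z\in Z'$ the map $g\mapsto g^{-1}z$ lies in
$X_Y$. So $x\mapsto x(1)$ is a conjugacy onto $Z'$.
\end{proof}

A \emph{Wang tile} is a quadruple of colors $(\south,\west,\north,\east)$. A
\emph{tiling} places a tile at each point of $\N^2$ so that touching sides have
equal colors. Its \emph{south word} is read on the south sides of the tiles at
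$(m,0)$, and its \emph{west word} on the west sides of the tiles at $(0,n)$.

\begin{lemma}
\label{lem:Tiles}
For each effectively closed $Y\subset\Omega^\N$ there is a finite tile set $W$
with the following property. For $y,y'\in\Omega^\N$, a $W$-tiling with south word
$y$ and west word $y'$ exists if and only if $y=y'\in Y$.
\end{lemma}

\begin{proof}
We start from the classical tiles for a Turing machine (see \cite{Ro71}). Take a
machine that runs forever on the input $y$ exactly when $y\in Y$, and whose head
starts at cell $0$ of a one-sided tape, moves at every step and never leaves the
tape. Let $i_0$ be its initial state. We take the tape alphabet disjoint from
$\Omega$, with $\bar a$ standing for $a\in\Omega$. For letters $a$, tape symbols
$c$ and states $i$, take the tiles
\begin{gather*}
(a,\circ,(i_0,\bar a),*),\qquad (a,*,\bar a,*),\\
(c,\circ,c,\circ),\qquad (c,\overrightarrow{i},(i,c),\circ),\qquad
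(c,\circ,(i,c),\overleftarrow{i}).
\end{gather*}
For each instruction $(i,c)\mapsto(j,d)$, add
$((i,c),\circ,d,\overrightarrow{j})$ if it moves the head right and
$((i,c),\overleftarrow{j},d,\circ)$ if it moves it left. Given the south word $y$
and the west word $\circ\circ\circ\cdots$, the bottom row must show the initial
configuration on its north side, and each later row must perform one step. So
such a tiling exists exactly when $y\in Y$.

Superimpose a second layer, with tiles $(a,a,b,b)$ for $a,b\in\Omega$. In this
layer the south and west sides at $(m,n)$ share a color that depends only on
$m+n$, so the two boundary words are equal and otherwise arbitrary. Finally, give
the name $a$ to the pair $(a,a)$ on horizontal sides and to the pair $(\circ,a)$
on vertical sides.
\end{proof}

\subsection{The computation subshift}

Fix an effectively closed $Y\subset\Omega^\N$, let $W$ be its tile set, and
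orient the edges of $G$ arbitrarily. A point of $\cZ$ consists of a frame, a
\emph{tape} $\tau_v\colon P_v\to\Omega$ for each vertex, and a map
$\theta_{uv}\colon P_u\cap P_v\to W$ for each oriented edge, subject to three
rules.
\begin{enumerate}
\item[(C1)] Tiles match: for $h\in P_u\cap P_v$,
\[ \east\theta_{uv}(h)=\west\theta_{uv}(f_u(h)),\qquad
   \north\theta_{uv}(h)=\south\theta_{uv}(f_v(h)). \]
\item[(C2)] Tiles read the tapes:
\begin{align*}
\south\theta_{uv}(e_v(h))&=\tau_u(h) \quad\text{for } h\in P_u\cap R_v,\\
\west\theta_{uv}(e_u(h))&=\tau_v(h) \quad\text{for } h\in R_u\cap P_v.
\end{align*}
\item[(C3)] Parallel tapes agree: $\tau_u(hs)[1]=\tau_u(h)[s]$ whenever
$u\sim v$, $h\in P_u$ and $s\in S_v$.
\end{enumerate}
Encode such a point by recording at each $h\in\Gamma$ all the values
$h^{-1}e_v(h)$, $h^{-1}f_v(h)$, $\tau_v(h)$ and $\theta_{uv}(h)$, with a blank
for those that are undefined. The alphabet is finite. Each of the six rules is
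invariant under left translation and involves only the symbols on a set $hS$. So
$\cZ$ is an SFT.

\begin{claim}
\label{cl:Map}
For each point $z\in\cZ$ and each $g\in\Gamma$, all the rays of $g$ carry the
same word $y(g)$. The formula $\phi(z)(g)=y(g)[1]$ defines a continuous
equivariant map $\phi\colon\cZ\to X_Y$.
\end{claim}

\begin{proof}
For $u\in B(g)$, the word on the $u$-ray is $y_u(g)=(\tau_u(p_u(g,n)))_{n\in\N}$.
Let $uv$ be an oriented edge inside $B(g)$. By \eqref{eq:Quadrant}, (C1) and
(C2), the map $(m,n)\mapsto\theta_{uv}(q(g,m,n))$ is a tiling with south word
$y_u(g)$ and west word $y_v(g)$. So $y_u(g)=y_v(g)\in Y$. By (F3), $B(g)$ is
connected and contains an edge, so all the $y_u(g)$ equal one word $y(g)\in Y$.

Let $s\in S_v$. By (F3), some $u\in B(g)$ is adjacent to $v$. Then $u\in B(gs)$
and $p_u(gs,n)=p_u(g,n)s$ by \eqref{eq:Parallel}, so (C3) gives
$y(gs)[1]=y(g)[s]$. Therefore $(\phi(z)(gs))_{s\in S}=y(g)\in Y$, that is,
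$\phi(z)\in X_Y$. The $n$th letter of $y(g)$ is read from the ball of radius
$n+1$ about $g$ by a rule independent of $g$, so $\phi$ is continuous and
equivariant.
\end{proof}

\begin{claim}
\label{cl:Onto}
The map $\phi$ is surjective.
\end{claim}

\begin{proof}
Given $x\in X_Y$, put $y(g)=(x(gs))_{s\in S}\in Y$. Take a free frame and define
the tapes by $\tau_v(p_v(g,n))=y(g)_n$. Then (C3) follows from
\eqref{eq:Parallel}, because $y(gs)[1]=x(gs)=y(g)[s]$.

For each $g$, choose a tiling $\xi_g$ whose two boundary words are $y(g)$. For
each oriented edge $uv$, set $\theta_{uv}(q(g,m,n))=\xi_g(m,n)$. By
Claim~\ref{cl:Disjoint}, this defines $\theta_{uv}$ unambiguously on
$P_u\cap P_v$, and every $h$ occurring in (C1) or (C2) lies on the quadrant or on
the corresponding ray of some $g\in R_u\cap R_v$. So both rules follow from
\eqref{eq:Quadrant}. We have built a point of $\cZ$, and $\phi$ sends it to $x$.
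\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Main}]
If $G$ has no disconnecting amenable clique, then Lemma~\ref{lem:SetRep} and
Claims~\ref{cl:Map} and~\ref{cl:Onto} give an SFT cover of every relatively
effective action. The converse is Proposition~\ref{prop:Obstruction}.
\end{proof}

\section{Proof of Proposition~\ref{prop:Obstruction}}
\label{sec:Obstruction}

Let $C$ be a disconnecting amenable clique. Its vertex groups generate an
amenable subgroup $H$. By Lemma~\ref{lem:NormalForm}(i), $H$ consists of the
elements whose reduced words have no syllable outside $C$.

If $C=V$, let $t=1$. Otherwise, split $V\setminus C$ into nonempty sets $V_+$ and
$V_-$ with no edge between them, and let $t=ab$, where $a$ is a syllable from
$V_+$ and $b$ is a syllable from $V_-$. The words $(ab)^n$ are reduced, so in
both cases $H\cap\langle t\rangle=\{1\}$. Consider the shift action on
\[ X=\{x\in K^\Gamma \mid x(gt)=x(g) \text{ for all } g\in\Gamma\}. \]
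Distinct elements of $H$ lie in distinct left cosets of $\langle t\rangle$, so
every map $H\to K$ extends to a point of $X$.

This action is relatively effective. Indeed, the same formula with a lift of $t$
defines a set $Z\subset K^F$. The shift on $Z$ is effective, after identifying
$K^F$ with $K$ by a computable bijection $F\times\N\to\N$, and its points fixed
by $\ker\psi$ form a copy of $X$.

Suppose that $\phi\colon\cZ\to X$ is an SFT cover, with $\cZ\subset A^\Gamma$.
Let $S$ be a finite symmetric generating set contained in $\bigcup_v\Gamma_v$.
After replacing each symbol by the pattern on a large ball around it, we may
assume that $\cZ$ is defined by constraints on the pairs $(z(g),z(gs))$ with
$s\in S$.

\begin{claim}
\label{cl:Determines}
If $z,z'\in\cZ$ agree on $H$, then $\phi(z)(1)=\phi(z')(1)$.
\end{claim}

\begin{proof}
If $C=V$, then $z=z'$. Otherwise, call $g\notin H$ \emph{positive} or
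\emph{negative} according to whether the first syllable outside $C$ in a reduced
word for $g$ comes from $V_+$ or from $V_-$. This is well defined, because no
swap exchanges a syllable from $V_+$ with one from $V_-$. By
Lemma~\ref{lem:NormalForm}(i), $g$ and $gs$ have reduced words that differ only
in the presence or value of a last syllable. Hence two neighbors outside $H$ have
the same sign. For the same reason, since $t^n$ has $2n$ syllables outside $C$,
the ball of radius $2n-1$ about $t^n$ avoids $H$ for $n\ge1$. So this ball is
positive, and likewise the ball of radius $2n-1$ about $t^{-n}$ is negative.

Let $z''$ agree with $z$ on $H$ and on the positive elements, and with $z'$ on
the negative elements. On each pair $\{g,gs\}$ it agrees with $z$ or with $z'$,
so $z''\in\cZ$. The points $t^{-n}z$ and $t^{-n}z''$ agree on larger and larger
balls about $1$. The uniformly continuous map $\phi(\cdot)(1)$ sends them to
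$\phi(z)(t^n)=\phi(z)(1)$ and $\phi(z'')(t^n)=\phi(z'')(1)$. Hence
$\phi(z)(1)=\phi(z'')(1)$. On the negative side we get $\phi(z')(1)=\phi(z'')(1)$
in the same way.
\end{proof}

Choose $\ell$ with $2^\ell>|A|$. By Claim~\ref{cl:Determines} and compactness,
there is a finite $D\subset H$ such that $z|_D$ determines the first $\ell$ bits
of $\phi(z)(1)$. By equivariance, $z|_{hD}$ determines the first $\ell$ bits of
$\phi(z)(h)$. Since $\phi$ is onto and every map $H\to K$ extends to a point of
$X$, we obtain
\[ 2^{\ell|L|}\le|A|^{|LD|} \qquad\text{for every finite } L\subset H. \]
As $H$ is amenable, this gives $2^\ell\le|A|^{1+\varepsilon}$ for all
$\varepsilon>0$, contradicting the choice of $\ell$. \qed

\section{Questions}

Once a free frame is given, the construction of the cover uses only that the
finitely generated subgroups $\Gamma_v$ generate $\Gamma$ and commute along the
edges. So any group with such subgroups and a free frame is strongly
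self-simulable, whether or not it is their graph product.

Blot and Salo ask for a classification of the self-simulable right-angled Coxeter
groups. Their vertex groups are finite and contain no rays, but two non-adjacent
vertices generate an infinite dihedral group, which does.

\begin{question}
Which right-angled Coxeter groups have a free frame in which the $\Gamma_v$ are
dihedral subgroups of this kind?
\end{question}

\end{document}
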